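# Stable chimera states of any size in an ensemble of globally coupled monostable oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that identical, globally coupled phase oscillators with internal delayed feedback have attracting chimera states, although each unit is monostable and full synchrony is unstable. Two synchronous clusters rotate at frequencies that an isolated unit cannot sustain, while the other units form a slower cloud that stays spread around the circle forever. Any fraction of a large ensemble can be placed in the cloud. We obtain an explicit stability window by computing the decay rates of all cloud modes, which appear at arbitrarily high orders in the coupling. We also give two setups in which the coherent part is a single cluster. Unlike the clouds seen in simulations, ours are not chaotic.

---

Populations of oscillators coupled through a mean field have been a basic model of collective dynamics since the work of Winfree and Kuramoto [1]. Among their less expected regimes are chimeras, in which synchronous and asynchronous groups coexist. Best known from nonlocally coupled lattices [2], chimeras also occur in homogeneous, globally coupled ensembles [3]. Yeldesbay, Pikovsky, and Rosenblum [4] found one among phase oscillators with internal delayed feedback. They attributed it to *dynamically sustained bistability*: an isolated unit has one attractor, but the ensemble generates a field in which it has two. Their evidence is numerical, supported by a semi-quantitative argument. Related states were later seen in experiments with bistable delayed units [5] and in simulations of rotators with inertia [6,7]. To our knowledge, it has not been proved that the model of Ref. [4] has any permanent chimera. This Letter gives such a proof for clouds of arbitrary size.

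The closest analytical results concern states with few distinct groups. For rotators with inertia, Munyayev *et al.* [8] derived stability conditions for a cluster accompanied by one solitary oscillator, and showed that this state survives weak repulsion. Two-cluster states of the same model were studied in Refs. [7,9]. In adaptive networks, Berner *et al.* [10] constructed states that combine a locked group with a splay group at another frequency. A large cloud poses a further difficulty. Under sine coupling, the configurations of $m$ units with zero mean field form a neutrally stable family [11]. Whether a cloud stays spread or collapses into clusters is then decided by terms of order up to $m-1$ in the coupling strength. We compute these terms for every $m$.

In the plain Kuramoto–Sakaguchi model, identical oscillators cannot overtake each other, so they all share one mean frequency [12]. Following Ref. [4], we give each unit a delayed feedback loop:

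$$
\dot\varphi_k=\omega+\alpha\sin(\varphi_{\tau,k}-\varphi_k)+\varepsilon\,\mathrm{Im}\big(e^{i\beta}Ze^{-i\varphi_k}\big),\qquad Z=\frac1N\sum_{j=1}^Ne^{i\varphi_j}. \tag{1}
$$

Here $\varphi_{\tau,k}=\varphi_k(t-\tau)$, and we choose the time unit so that $\tau=1$. An uncoupled unit can rotate with frequency $\Omega$ if $f(\Omega)\equiv\Omega+\alpha\sin\Omega=\omega$. We parametrize the model by

$$
\alpha=\frac1{\cos x},\qquad \omega=\omega_f-\rho\varepsilon,\qquad \beta=\frac\pi2+Bx,\qquad \omega_f=\pi+x-\tan x, \tag{2}
$$

with small $x>0$. The function $f$ has a local minimum $\omega_f$ at $\Omega_1=\pi+x$, where $f''=\tan x\equiv\kappa$ and $f'''=1$. It takes the value $\omega_f$ at one other point, $\Omega_2=\Omega_1-\Delta$, with $\Delta=3x+O(x^3)$. For $\rho>0$ the rotation near $\Omega_1$ has just disappeared in a fold. The simulations of Ref. [4], with $\alpha\tau\approx1.04$, $\omega\tau=\pi-0.02$, and $\beta=\pi/2+0.01$, lie in the same corner of parameter space.

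We start with the main result. Let $N=n_1+n_2+m$, with $n_1>n_2\ge2$ and $m\ge2$. Put $q_i=n_i/N$ and $p=m/N$. For $0<\rho<q_2$, define $W_i=\sqrt{q_i-\rho}$ and $d=W_1-W_2$. Finally, let

$$
g_l=5(l-1)-\frac4{l^2}\sum_{j=1}^{l-1}\frac{(l-j)^2}{j},\qquad\text{so that}\quad g_1,g_2,g_3,g_4=0,\ 4,\ 8,\ \tfrac{73}6 . \tag{3}
$$

We call an invariant set *attracting* if it is stable and exponentially attracts all nearby initial histories, including those that break the clusters.

**Theorem 1.** *Suppose that*

$$
\max_{1\le l\le m/2}g_l<B<\frac{q_2}{2d^2}. \tag{4}
$$

*Then for every sufficiently small $x$ and all $0<\varepsilon<\varepsilon_0(x)$, model (1), (2) has the following properties.*

*(i) An uncoupled unit is monostable, and every fully synchronous rotation is unstable.*

*(ii) There is an attracting invariant three-torus on which $n_1$ and $n_2$ units form two exact clusters, with frequencies $\Omega_1+\mu[W_i+O(x)]+O(\varepsilon)$, where $\mu=\sqrt{2\varepsilon/\kappa}$. The other $m$ units have frequencies $\Omega_2+O(\varepsilon)$, and their consecutive phases differ by $2\pi/m+O(\varepsilon)$ at all times.*

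Condition (4) is easy to meet. Split $n=N-m$ units so that $n_1-n_2$ is 1 or 2, and take $\rho=q_2/2$. Then $d\le(q_1-q_2)/(2W_2)$, so the right side of (4) is at least $(n-2)^2/16$. The left side is less than $5m/2$. Hence the window is nonempty whenever

$$
40\,m\le(n-2)^2 .
$$

This covers every fixed coherent fraction $0<n/N<1$ once $N$ is large. It also covers the partition $n=64$, $m=36$ of Ref. [4]. The estimates below are locally uniform in $(x,B,\rho)$, so each chimera exists on an open set of $(\omega,\alpha,\beta,\varepsilon)$.

We now turn to the proof, beginning with (i). For an uncoupled unit put $\vartheta=\varphi-\varphi_\tau$ and $S=-\alpha\sin\vartheta$, so that $\dot\vartheta=S-S_\tau$. The bounded functional $\alpha\cos\vartheta-\frac12\int_{t-1}^tS^2\,dt'$ has derivative $\dot\vartheta^2/2$. Since $\ddot\vartheta$ is bounded, $\dot\vartheta\to0$. The identity $\vartheta=\omega+\int_{t-1}^tS\,dt'$ then gives $f(\vartheta)\to\omega$. For $\omega$ slightly below $\omega_f$ this equation has one root, so the frequency of every solution tends to that root.

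A transversal perturbation of a synchronous rotation with frequency $\Omega$ has the characteristic equation

$$
\lambda+\alpha\cos\Omega\,(1-e^{-\lambda})+\varepsilon\cos\beta=0 .
$$

Condition (4) gives $B>0$, and hence $\cos\beta<0$. The left side is negative at $\lambda=0$ and tends to $+\infty$ with $\lambda$, so there is a positive root. This proves (i).

To prove (ii), we first reduce Eq. (1) to ordinary differential equations. Assign $n$ units, the *fast group*, to the frequency $\Omega_1$, and $m$ units, the *cloud*, to $\Omega_2$. At $\varepsilon=0$ their characteristic functions are

$$
D_i(\lambda)=\lambda+a_i(1-e^{-\lambda})=\lambda\Big(1+a_i\int_0^1e^{-\lambda s}ds\Big),\qquad a_i=\alpha\cos\Omega_i,
$$

with $a_1=-1$ and $-1<a_2<0$. The only root with $\mathrm{Re}\,\lambda\ge0$ is $\lambda=0$. It is double for $D_1\approx\lambda^2/2$ and simple for $D_2$. Thus a fast unit retains a phase and a frequency deviation $v_k$, while a cloud unit retains only a phase.

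We use the center manifold theorem for delay equations [13]. Near an equilibrium with no characteristic roots in the open right half-plane, it provides an invariant manifold of any prescribed finite smoothness, tangent to the critical eigenspace. The manifold inherits the symmetries of the equation. Nearby solutions approach solutions on it exponentially, and stability is decided on it.

To bring Eq. (1) into this setting, write $\varphi_k=\Omega_it+\chi_k$ and add the variables $\zeta_k=\sqrt\varepsilon\,e^{i\varphi_k}$, which obey $\dot\zeta_k=i\dot\varphi_k\zeta_k$. The coupling becomes bilinear in $\zeta$ and $\bar\zeta$, we have $\omega=\omega_f-\rho|\zeta_k|^2$, and $\chi=\zeta=0$ is an equilibrium. The equations contain $\chi_k$ only through $\chi_k-\chi_{\tau,k}$, so constant shifts of $\chi_k$ can be factored out. Restricting the center manifold to $|\zeta_k|^2=\varepsilon$ gives a system for $N$ phases and $n$ variables $v_k$. Its Taylor series is a series in $v$ and $\varepsilon$ whose coefficients are trigonometric polynomials. We give $v$ degree one and $\varepsilon$ degree two.

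A common shift of all phases is a symmetry, so there is only one fast angle, the one between the two groups. It rotates with frequency $\Delta$. Averaging over it [14] up to degree $M=10m$ yields coordinates in which, up to that degree,

$$
\varphi_k=\xi_k+U_k,\qquad
\begin{cases}\dot\xi_k=\Omega_1+v_k,\quad \dot v_k=G_k&\text{(fast group)},\\ \dot\xi_k=\Omega_2+F_k&\text{(cloud)}.\end{cases} \tag{5}
$$

Here $F_k$ and $G_k$ are *resonant*, that is, unchanged by a common shift of the cloud phases alone. Further resonant changes of $\xi$ and $v$ ensure that $U_k$ has no resonant part and that the equation for a fast phase has exactly the form shown.

These series can be computed directly from Eq. (1), as in the parametrization method [15]. Let $\mathcal D$ be the derivative along the flow (5). The delay acts as $e^{-\mathcal D}$, and therefore

$$
\mathcal D\varphi_k+\alpha\sin\big[(1-e^{-\mathcal D})\varphi_k\big]=\omega_f-\rho\varepsilon+\varepsilon\,\mathrm{Im}\big(e^{i\beta}Ze^{-i\varphi_k}\big). \tag{6}
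$$

Write $\mathcal D=\mathcal D_0+\mathcal D_1$, where $\mathcal D_0$ is the uniform rotation with frequencies $\Omega_{1,2}$. The operator $\mathcal D_1$ commutes with $\mathcal D_0$ and raises the degree. At each degree, the $j$th harmonic of $U_k$ in the fast angle enters Eq. (6) multiplied by $D_i(ij\Delta)\neq0$. The unknown resonant terms enter as $(1+a_2)F_k$ or $G_k/2$. Hence Eq. (6) determines all the series uniquely. In particular, $U_k$ and $F_k$ are $O(\varepsilon)$.

Next we explain why the clusters are stable although the coupling is repulsive. Let $A=N^{-1}\sum_{\rm fast}e^{i\xi_j}$. At degree two, Eq. (6) gives

$$
\tfrac12G_k=-\rho\varepsilon-\tfrac\kappa2v_k^2+\varepsilon\,\mathrm{Im}\big(e^{i\beta}Ae^{-i\xi_k}\big).
$$

Put $v_k=\mu w_k$, and let a prime denote differentiation with respect to $\mu t$. Consider two clusters with phase difference $\psi$. Up to terms that vanish as $\varepsilon\to0$ at fixed $x$,

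$$
\psi'=w_1-w_2,\qquad w_i'=\kappa\big[q_i\sin\beta-\rho-w_i^2+q_{3-i}\sin(\beta\mp\psi)\big], \tag{7}
$$

with the upper sign for $i=1$.

For small $\kappa$ we take $\psi$ as the independent variable and average. The resulting equations $dw_i/d\psi=\kappa(W_i^2-w_i^2)/(w_1-w_2)$ have a hyperbolic sink at $w_i=W_i$. By the averaging theorem [14], Eq. (7) has a stable cycle

$$
w_i=W_i+\kappa\Big(\frac{q_{3-i}}d\sin\psi+\text{const}\Big)+O(\kappa^2).
$$

Weighting $\psi$ by $1/\psi'$, we obtain the time averages $\langle\sin\psi\rangle=\kappa(q_1-q_2)/(2d^2)+O(\kappa^2)$ and $\langle\cos\psi\rangle=O(\kappa)$.

A perturbation inside cluster $i$ with zero sum leaves $A$ unchanged. Each of its components obeys

$$
\delta''+2\kappa w_i\delta'+\kappa h_i\delta=0,\qquad h_i=q_i\cos\beta+q_{3-i}\cos(\beta\mp\psi).
$$

Write $h_i=\langle h_i\rangle+J'$, where $J$ is periodic with zero mean. Since $\cos\beta=-B\kappa+O(\kappa^3)$,

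$$
\frac{\langle h_i\rangle}\kappa=-Bq_i+\frac{q_{3-i}(q_i-q_{3-i})}{2d^2}+O(\kappa),\qquad \langle J^2\rangle=\frac{q_{3-i}^2}{2d^2}+O(\kappa).
$$

The substitution $\delta'=\kappa(\Pi-J\delta)$ gives $\Pi'=\kappa(J-2w_i)(\Pi-J\delta)-\langle h_i\rangle\delta$. Both right sides are $O(\kappa)$, and the averaged system is

$$
\delta'=\kappa\Pi,\qquad \Pi'=-2\kappa W_i\Pi-\kappa q_i\Big(\frac{q_{3-i}}{2d^2}-B\Big)\delta. \tag{8}
$$

The right inequality in (4) therefore makes both clusters transversally stable. This is the mechanism found for a solitary rotator in Ref. [8], here with quadratic instead of linear friction.

We now ask why the cloud does not collapse into further clusters. The answer depends on the structure of the series (5) at all orders. Let $Y_s=m^{-1}\sum_{\rm cloud}e^{is\xi_j}$, and consider terms of the form

$$
\varepsilon^r\,C\,e^{-is\xi_k}\,Y_{s_1}Y_{s_2}\cdots,\qquad s_a\ne0. \tag{9}
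$$

The coefficient $C$ depends only on the variables of the fast group. The factor $e^{-is\xi_k}$ refers to a cloud unit $k$, and $s=0$ in the series for $Z$ and for fast units. Such a term is resonant if $s=\sum s_a$. Define its *weight* as $|s|+\sum(|s_a|-1)$, and its *excess* as $r$ minus its weight.

**Lemma.** *The series $U_k$, $F_k$, and $G_k$ are sums of terms (9) with nonnegative excess.*

*Proof.* We use induction on the degree and check each operation in the recursion (6).

- The weight of a product is at most the sum of the weights, and the coupling factor $\varepsilon e^{\pm i\xi_k}$ has zero excess.
- In forming $Z$, we multiply a cloud term by $e^{i\xi_k}$ and average over $k$. This replaces $e^{-is\xi_k}$ by $Y_{1-s}$, whose weight is at most $|s|$. The same holds for $\bar Z$.
- The operator $\mathcal D_0$ multiplies each term by a number. Acting on $C$ or on $e^{-is\xi_k}$, the operator $\mathcal D_1$ introduces factors $v_j$, $G_j$, or $F_k$.
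- Finally, $\mathcal D_1Y_{s_a}$ is the cloud average of $is_ae^{is_a\xi_j}F_j$. A term of $F_j$ with index $s$ turns the combined weight $|s_a|-1+|s|$ into that of $Y_{s_a-s}$, which is no larger.

No operation lowers the excess. ∎

At the splay configuration $\xi_k=\xi_0+2\pi k/m$, the moment $Y_s$ vanishes unless $m$ divides $s$. For resonant terms this has two consequences. First, all $F_k$ are equal, so the splay is invariant under the flow (5). Second, a perturbation $\delta\xi_k\propto e^{-il\xi_k}$ with $1\le l\le m/2$ decouples from the fast group and from the other modes. Its amplitude has an instantaneous growth rate $\Lambda_l$, which is periodic in time along the cycle of Eq. (7).

A term (9) can contribute to $\Lambda_l$ in two ways. If the perturbation acts on $e^{-is\xi_k}$, then all indices are multiples of $m$ and $s\neq0$, so $r\ge2m-1$. If it acts on one moment $Y_{s_1}$, then $s\equiv s_1\equiv\pm l\pmod m$, and the other indices are multiples of $m$. In that case $r\ge2l-1$, with equality only for

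$$
\varepsilon^{2l-1}\,C\,e^{-il\xi_k}Y_l
$$

and its conjugate. Since $v=O(\sqrt\varepsilon)$, we need this one coefficient, evaluated at $v=0$.

To find it, we discard all terms that have positive excess, contain some $v_j$, or contain two or more moments. Discarded terms never feed back into retained ones, for the following reasons. The force on a fast unit carries a factor $\varepsilon$ without a cloud phase, so its $U_j$ and $G_j$ are discarded entirely. Every retained term of a cloud unit has $s\ne0$, because the force contains $\varepsilon e^{\mp i\xi_k}$, and a product of terms with opposite signs of $s$ has positive excess. Each retained term of $F_j$ therefore contains a moment. Consequently $\mathcal D_1Y_s$ either contains two moments or has positive excess.

The sectors $s>0$ and $s<0$ thus separate, and they are conjugate. In the sector $s>0$, the part of $U_k$ without moments is a power series $u(z)$ with $u(0)=0$, in the variable

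$$
z=\sigma e^{-i\xi_k},\qquad \sigma=\frac{\varepsilon e^{i\beta}A}{2\Delta^2}.
$$

On such series $\mathcal D_0=i\Delta\partial$, where $\partial=z\,d/dz$. Equation (6) becomes

$$
\Omega_2+i\Delta\partial u+\alpha\sin\big[\Omega_2+(1-e^{-i\Delta\partial})u\big]-\omega_f=-i\Delta^2ze^{-iu}. \tag{10}
$$

Put $y=\ln z-iu$ and $e^y=\sum_{l\ge1}c_lz^l$. In the cloud average of $e^{i\xi_j}e^{iU_j}$, only the conjugate series keeps zero excess. The retained part of the mean field is therefore

$$
Z=A+p\sum_{l\ge1}\bar c_l\,\bar\sigma^{\,l-1}Y_l. \tag{11}
$$

Let $u_l$ and $F_{k,l}$ be the parts of $U_k$ and $F_k$ that are proportional to $Y_l$. The product $e^{-il\xi_k}Y_l$ is annihilated by $\mathcal D_0$, and $u_l$ is this product times a Laurent series in $z$. Let $\mathcal L$ be the linearization of Eq. (10). The terms of Eq. (6) that are linear in $Y_l$ read

$$
\mathcal Lu_l+\big[1+a_2+O(z)\big]F_{k,l}=\frac{\varepsilon p\,e^{i\beta}}{2i}\,\bar c_l\,|\sigma|^{2l-2}\,e^{-il\xi_k}Y_l\;z^{-l}e^y .
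$$

Denote the coefficient of $z^j$ by $[\,\cdot\,]_j$. We have $\mathcal Lz^j=D_2(ij\Delta)z^j+\text{higher powers}$. Hence there is a unique series $Q=1+O(z)$ such that $[Q\,\mathcal Lz^j]_0=0$ for all integers $j$. Multiplying the last equation by $Q$ and taking the constant term eliminates $u_l$. With $b_l=[Qe^y]_l$, we get

$$
F_{k,l}+\text{c.c.}=\frac{\varepsilon p\,|\sigma|^{2l-2}}{1+a_2}\,\mathrm{Im}\big(e^{i\beta}b_l\bar c_l\,e^{-il\xi_k}Y_l\big).
$$

Linearization at the splay now gives

$$
\mathrm{Re}\,\Lambda_l=\frac{l\,\varepsilon p\,|\sigma|^{2l-2}}{2(1+a_2)}\,\mathrm{Re}\big(e^{i\beta}b_l\bar c_l\big)+O(\varepsilon^{2l-1/2}), \tag{12}
$$

with the leading term doubled if $2l=m$. The prefactor stays positive along the cycle, since $|A|\ge q_1-q_2$.

The sign of expression (12) can be found for all $l$ at once, because for small $x$ Eq. (10) is close to the integrable Liouville equation. Put $\eta=\partial y$ and $\tilde\eta=\int_0^1e^{-ir\Delta\partial}\eta\,dr$. Then Eq. (10) reads

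$$
\Delta(\tilde\eta-\eta)+f(\Omega_1-\Delta\tilde\eta)-\omega_f=-i\Delta^2e^y .
$$

Expanding with $\Delta=3x+O(x^3)$, we obtain

$$
\partial\eta-ix\big(\partial^2\eta-\eta^2+\eta^3\big)=2e^y+O(x^2). \tag{13}
$$

The $l$th coefficient of $u$ or $Q$ follows from earlier ones by division by $l^2+O(x)$. Each coefficient is thus smooth at $x=0$, and the expansion in $x$ is legitimate term by term. At $x=0$ the solution is

$$
e^y=\frac z{(1-z)^2},\qquad \eta=\frac{1+z}{1-z},\qquad \partial\eta=\frac{\eta^2-1}2,\qquad c_l=l .
$$

Let $V=2\eta-3\eta^2$. Up to a constant factor and terms $O(x^2)$, the linearization and its transpose are

$$
L=\partial^2-2e^y-ix(\partial^3-V\partial),\qquad L^*=\partial^2-2e^y+ix(\partial^3-\partial V),
$$

where $\partial V$ acts as an operator product. Differentiating Eq. (13) shows that $L\eta=0$. We seek the solution of $L^*Q=0$ in the form $Q=\eta(1+ixh)+O(x^2)$, with $h=0$ at $z=0$. This gives

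$$
\partial(\eta^2\partial h)=\eta\big[-2\partial^3\eta+\partial(V\eta)+V\partial\eta\big].
$$

The right side is a total derivative, so

$$
\eta^2\partial h=-2\eta\,\partial^2\eta+(\partial\eta)^2+V\eta^2+1 .
$$

Using $\partial\eta=(\eta^2-1)/2$, we find

$$
\frac{dh}{d\eta}=-\frac{15}2-\frac5{2\eta^2}+\frac4{\eta+1},\qquad \eta h=-\frac{15}2\eta^2+5\eta+\frac52-4\eta\ln(1-z).
$$

At $x=0$ we have $e^y=\partial\eta/2$ and

$$
[\partial\eta]_l=2l,\qquad[\eta\,\partial\eta]_l=2l^2,\qquad[\eta^2\partial\eta]_l=\frac{4l^3+2l}3 .
$$

These identities give $[\eta he^y]_l=-l^2g_l$, with $g_l$ defined by Eq. (3). Moreover, $[\eta e^y]_l=lc_l$ holds exactly. Therefore

$$
b_l=l\,c_l\,(1-ixg_l)+O(x^2),\qquad \mathrm{Re}\big(e^{i\beta}b_l\bar c_l\big)=l^3x\,(g_l-B)+O(x^2). \tag{14}
$$

By the left inequality in (4), every cloud mode decays, at a rate of order $\varepsilon^{2l-1}$.

It remains to show that the neglected terms cannot overcome these small rates. Fix a small $x$. For small $\varepsilon$, the cycle of Eq. (7) and its stability persist in the truncated system (5). Together with the two group rotations, the cycle forms an invariant three-torus with linear flow. The normal variational equation splits into three kinds of blocks: the longitudinal block of Eq. (7), the blocks inside the clusters, and the scalar cloud modes. The first two kinds decay at rates of order $\mu$.

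A Floquet transformation, bounded uniformly in $\varepsilon$, makes all the blocks constant. It is real because the multipliers are close to 1 for small $x$. Since $2l-1<m$, the resulting matrix $\mathsf M$ satisfies $\|e^{\mathsf Mt}\|\le Ke^{-c\varepsilon^mt}$, with $K$ and $c>0$ independent of $\varepsilon$. Now restore the nonlinear terms and the remainder of degree greater than $10m$, and write the normal coordinates as $\varepsilon^{2m}X$. For $|X|\le1$, the exact equations on the center manifold become

$$
\dot\Theta=\nu+O(\varepsilon^{2m}),\qquad \dot X=\mathsf MX+O(\varepsilon^{2m}),
$$

where $\Theta$ denotes the three angles and the error bounds hold in $C^1$.

The integral manifold theorem [16] states that such a system has a unique invariant torus $X=X(\Theta)$, and that this torus is attracting, whenever the $C^1$ errors are sufficiently small compared with the decay rate. This holds here because $\varepsilon^{2m}\ll\varepsilon^m$. By uniqueness, the torus is invariant under permutations inside each cluster, so the clusters are exact. The center manifold theorem transfers its stability to Eq. (1), and the frequencies and phase differences follow from Eq. (5). This completes the proof of Theorem 1. ∎

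The proof makes the dynamically sustained bistability explicit. A cluster of fraction $q_i$ raises its own natural frequency by $\varepsilon q_i\sin\beta$. For $q_i>\rho$ this restores the branch lost at the fold. The cloud creates almost no field at its own frequency and stays on the ordinary branch. Repulsion keeps the cloud spread, while the beating of the clusters keeps them intact. Outside the closure of the window (4), either Eq. (8) or Eq. (14) gives a growing mode. The same calculation shows the role of the second cluster: to leading order, a lone cluster needs $\cos\beta>0$, whereas the first cloud mode needs $\cos\beta<0$.

Next we describe two setups in which one cluster suffices. In the first, the mean field is transmitted with a delay $\mathcal T$, so that $Z$ in Eq. (1) is replaced by $Z(t-\mathcal T)$. A similar delay was used in Ref. [4], but with units that are already bistable.

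**Theorem 2.** *Let $n,m\ge2$, $0<\rho<n/N$, $\mathcal T\ge5/3$, and $0<B<5$. Take $\alpha$ and $\omega$ from Eq. (2), and put $\beta=\Omega_1\mathcal T+\pi/2-Bx$. For small $x$ and then small $\varepsilon$, the units are monostable and there is an attracting two-torus. On it, $n$ units form one cluster with frequency $\Omega_1+O(\sqrt\varepsilon)$, and the other $m$ units form a cloud as in Theorem 1.*

*Proof.* The reduction and the Lemma are unchanged, since the new delay acts as $e^{-\mathcal T\mathcal D}$. In Eq. (11), the term $A$ has frequency $\Omega_1$, and the term with $Y_l$ has frequency $\Omega_1-l\Delta$. Thus $\beta$ is replaced by $\hat\beta=\pi/2-Bx$ in $G_k$ and $\sigma$, and by $\hat\beta+l\Delta\mathcal T$ in Eq. (12).

With $q=n/N$, the cluster obeys $w'=\kappa(q\sin\hat\beta-\rho-w^2)$, which has a stable equilibrium $w>0$. Its transversal equation is $\delta''+2\kappa w\delta'+\kappa q\cos\hat\beta\,\delta=0$, and this is stable because $\cos\hat\beta>0$. The last expression in Eq. (14) becomes $l^3x(B+g_l-3l\mathcal T)+O(x^2)$. It is negative because $B+g_l<5l$. The persistence argument is the same as before. ∎

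The second setup is the unmodified model (1) with a dilute cloud. Here $\alpha<1$, so $f$ is increasing and the unit is monostable for every $\omega$.

**Theorem 3.** *For every $m\ge2$ there are $\gamma>0$ and $0<\beta<\pi/2$ with the following property. For every large $N$ and then small $\mu>0$, Eq. (1) with $\omega=\pi$, $\alpha=1-\gamma\mu/2$, and $\varepsilon=\mu^2/2$ has an attracting state with one cluster of $N-m$ units. The other $m$ units have a lower mean frequency, and their phases never coincide with one another.*

*Proof.* Apply the reduction with $x=0$, all units in the fast group, and $\mu$ as a parameter of degree one. In the time $\mu t$, Eq. (6) gives the model with inertia,

$$
\xi_k''+\gamma\xi_k'=\mathrm{Im}\big(e^{i\beta}Ze^{-i\xi_k}\big)+O(\mu).
$$

It suffices to find, at $\mu=0$, a hyperbolic stable cycle modulo the common rotation. Let $\theta_k$ be the lag of cloud unit $k$ behind the cluster, and put $q=1-m/N$. Then

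$$
\theta_k''+\gamma\theta_k'=q\big[\sin\beta-\sin(\theta_k+\beta)\big]+\frac1N\sum_{j=1}^m\big[\sin(\beta-\theta_j)-\sin(\beta+\theta_k-\theta_j)\big].
$$

The cluster frequency relaxes at rate $\gamma$. The transversal equation $\delta''+\gamma\delta'+[\cos\beta+O(1/N)]\delta=0$ is stable for large $N$.

Take $\beta=\gamma I$ with $I>4/\pi$. For small $\gamma$, the pendulum obtained at $N=\infty$ has a stable rotation. As $\gamma\to0$, this rotation tends to the solution $\theta(t)$ of $\theta''+\sin\theta=0$ with $\oint\theta'd\theta=2\pi I$. The period $T$ of that solution tends to infinity as $I\downarrow4/\pi$.

The phase response to a force is the periodic solution of the adjoint equation. After normalization it tends to a multiple of $\theta'$, the only periodic solution in the undamped limit. The multiple is positive, because a constant torque speeds up the rotation. For large $N$, phase reduction [17] therefore couples the cloud units through a function of their time shift $\psi$. After division by a positive constant, this function converges in $C^1$, as $\gamma\to0$, to

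$$
\big\langle\theta'\,[\sin(\theta_\psi-\theta)-\sin\theta_\psi]\big\rangle=P'(\psi),\qquad P(\psi)=\big\langle\theta'\theta_\psi'-\cos(\theta_\psi-\theta)\big\rangle,
$$

where $\theta_\psi=\theta(t+\psi)$. In this limit, the eigenvalues at equal spacing are positive multiples of $\sum_{j=1}^{m-1}P''(jT/m)\,(e^{2\pi ijl/m}-1)$. It is enough to show that every $P''(jT/m)$ is positive.

The pulse expansions of the elliptic functions $\mathrm{dn}$ and $\mathrm{dn}^2$ [18] give

$$
\theta'=2\lambda\sum_{j\in\mathbb Z}\mathrm{sech}\,\lambda(t-jT),\qquad \cos\theta=2\lambda^2\sum_{j\in\mathbb Z}\mathrm{sech}^2\lambda(t-jT)+\text{const},
$$

with $\lambda\to1$ as $T\to\infty$. The autocorrelations of $\mathrm{sech}$ and $\mathrm{sech}^2$ are $S_1(s)=2s/\sinh s$ and $S_2(s)=4(s\cosh s-\sinh s)/\sinh^3s$. Using $\sin\theta=-\theta''$, we obtain

$$
P''(\psi)=\frac{4\lambda^3}T\sum_{j\in\mathbb Z}\big[S_1''+\lambda^2(S_1''''-S_2'')\big]\big(\lambda(\psi-jT)\big).
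$$

For large $|s|$ the bracket is asymptotic to $4(1+\lambda^2)|s|e^{-|s|}>0$. Hence all $P''(jT/m)$ are positive once $T/m$ is large. We choose $I$, $\gamma$, $N$, and $\mu$ in this order. The lags then stay close to the equally spaced time shifts of a strictly increasing rotation, so they never coincide. ∎

In summary, we have proved that dynamically sustained bistability produces permanent chimeras in the model of Ref. [4]. They occur with monostable units and unstable full synchrony, for any proportion of coherent and asynchronous oscillators in a large ensemble. Their stability is governed by the explicit window (4), and it requires no irregular forcing from the cloud. Small frequency detunings can be included as parameters in the reduction, so the attracting tori also survive sufficiently weak heterogeneity.

Our results have three limitations. The clouds are regular, and we have not proved that the chaotic state simulated in Ref. [4] is an attractor. For Eq. (1) itself, we obtain either a macroscopic cloud with two clusters or a dilute cloud with one. Finally, the admissible ranges of the small parameters depend on $N$ and are not quantified. Whether one fixed parameter set supports permanent chimeras with a macroscopic cloud for all large $N$ remains open.

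---

[1] A. T. Winfree, J. Theor. Biol. **16**, 15 (1967); Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002); D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] K. Kaneko, Physica D **41**, 137 (1990); L. Schmidt, K. Schönleber, K. Krischer, and V. García-Morales, Chaos **24**, 013102 (2014); G. C. Sethia and A. Sen, Phys. Rev. Lett. **112**, 144101 (2014).

[4] A. Yeldesbay, A. Pikovsky, and M. Rosenblum, Phys. Rev. Lett. **112**, 144103 (2014), arXiv:1402.4328.

[5] V. I. Ponomarenko, D. D. Kulminskiy, and M. D. Prokhorov, Phys. Rev. E **96**, 022209 (2017).

[6] R. J. Goldschmidt, A. Pikovsky, and A. Politi, Chaos **29**, 071101 (2019).

[7] V. O. Munyayev, M. I. Bolotov, L. A. Smirnov, and G. V. Osipov, arXiv:2311.12172.

[8] V. O. Munyayev, M. I. Bolotov, L. A. Smirnov, G. V. Osipov, and I. V. Belykh, Phys. Rev. E **105**, 024203 (2022).

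[9] Y. Schöhs, N. Thomé, and K. Krischer, arXiv:2601.06595.

[10] R. Berner, E. Schöll, and S. Yanchuk, SIAM J. Appl. Dyn. Syst. **18**, 2227 (2019).

[11] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994); R. Berner, S. Yanchuk, Y. Maistrenko, and E. Schöll, Chaos **31**, 073128 (2021).

[12] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).

[13] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993), Chap. 10; O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel, and H.-O. Walther, *Delay Equations* (Springer, 1995), Chap. IX.

[14] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).

[15] S. von der Gracht, E. Nijholt, and B. Rink, arXiv:2306.03320; C. Bick, B. W. Rink, and B. A. J. de Wolff, arXiv:2510.27524.

[16] J. K. Hale, *Ordinary Differential Equations*, 2nd ed. (Krieger, 1980), Chap. VII.

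[17] P. Ashwin and J. W. Swift, J. Nonlinear Sci. **2**, 69 (1992).

[18] J. P. Boyd, SIAM J. Appl. Math. **44**, 952 (1984).
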